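# Sharp limits on phase wrapping in Kapitza-Dirac diffraction of a Bose-Einstein condensate by optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many phase wraps a lattice pulse can imprint on a condensate before the phase-grating formula stops predicting the diffraction pattern. For every one- or two-dimensional lattice and either sign of the detuning, this number scales as $(|V|/E_r)^{2/5}$ at large depth $|V|$. The accepted Raman-Nath criterion, which gives the exponent $1/2$, is therefore insufficient, and localization of the low-energy states does not affect the exponent. Red- and blue-detuned patterns agree up to the larger scale $(|V|/E_r)^{3/7}$, which is sharp for the out-plane square lattice and for the honeycomb and hexagonal lattices. One sign reversal during the pulse raises the exponent of validity from $2/5$ to $3/7$. For these lattices no fixed pulse shape does better.

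---

An optical standing wave has no intensity features finer than half a wavelength. Entangled photons [1] and dark states [2] are two proposed ways around this limit. Wen *et al.* [3] demonstrated another with a Bose-Einstein condensate (BEC). A short lattice pulse imprints a phase that wraps $N$ times in each cell, and this structure, of size about $\lambda/(2N)$, appears as lines or rings after time of flight. The attainable $N$ depends on how long the lattice acts as a pure phase grating.

Several answers have been given. The standard criterion is that the pulse duration $\tau$ be short compared with the oscillation period in a well [4,5]. With $v=|V|/E_r$, where $E_r$ is the recoil energy, this means $N\ll v^{1/2}$. Henkel, Courtois and Aspect [6] showed for a standing wave that the phases of the diffraction amplitudes require $N\ll v^{1/3}$, and they retained the standard criterion for the populations. Wen *et al.* saw rings for red detuning but not for blue, and proposed the further condition that the low-energy states be well localized. Recently, Liu *et al.* [7] distinguished two lattices that differ only in sign, using pulses they assigned to the Raman-Nath regime.

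In this paper, we prove a necessary and sufficient condition for the populations: $N\ll v^{2/5}$. We then find where the two detunings begin to differ, identify a mechanism that weakens the blue-detuned rings, and construct a pulse shape with the optimal exponent. The results are theoretical, and full proofs are in the Supplementary Material.

We begin with the model. The BEC is uniform, at rest and noninteracting, and lengths are in units of $\lambda/2\pi$. The potential is $Vf(t/\tau)u(x)$. The *lattice* $u=\sum_k u_ke^{ik\cdot x}$ is a real, nonconstant, periodic trigonometric polynomial whose wave vectors span $d$ dimensions. The *envelope* $f$ is a fixed, bounded, piecewise continuous real function on $[0,1]$ with $\int_0^1f=1$. Define

$$\theta=\frac{|V|\tau}{\hbar},\qquad \epsilon=\pm\frac{E_r\tau}{\hbar},\qquad \eta=\epsilon\theta=\pm\frac{\theta^2}{v},$$

where the sign is that of $V$, positive for blue detuning. With $s=t/\tau$,

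$$i\partial_s\psi=(-\epsilon\Delta+\theta fu)\psi,\qquad \psi(0)=1. \tag{1}$$

For $V<0$ we have conjugated the wave function, which only inverts the pattern through the origin. The phase-grating formula is $\psi(1)\approx e^{-i\theta u}$.

The time-of-flight image measures the populations $P_G=|\hat\psi(G)|^2$ of the diffraction orders $G$. We compare two normalized states by

$$\mathrm{dist}(\psi,\phi)=\tfrac12\sum_G\left||\hat\psi(G)|^2-|\hat\phi(G)|^2\right|\le\|\psi-\phi\|. \tag{2}$$

The inequality follows from Cauchy-Schwarz, with the norm averaged over a cell. Thus $D=\mathrm{dist}(\psi(1),e^{-i\theta u})$ is the fraction of atoms that the formula assigns to the wrong orders. We say that an error *vanishes up to area* $\Theta(v)$ if its supremum over $0<\theta\le\Theta(v)$ tends to zero as $v\to\infty$. The number of wraps is $N=\theta(\max u-\min u)/2\pi$.

**Theorem 1.** *Let $f\ge0$. Let $u$ be any lattice with $d\le2$, or a lattice in any dimension whose global maxima, or global minima, are all nondegenerate. For either detuning, $D$ vanishes up to area $\Theta$ if and only if $\Theta=o(v^{2/5})$. Equivalently, the condition is*

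$$\tau\ll\hbar\,|V|^{-3/5}E_r^{-2/5}. \tag{3}$$

For a rectangular pulse there is also an explicit bound, valid at every depth and duration. With $M_n=\sum_k|u_k||k|^n$,

$$D\le\frac{M_2}{6}|\epsilon|\theta+\epsilon^2\left[\frac{2M_1^2M_2}{45}\theta^3+\frac{M_1M_3+M_2^2}{18}\theta^2+\frac{M_4}{54}\theta\right]. \tag{4}$$

The exponent can be understood in the ray picture of diffraction [8]. The order $G$ is fed by the points of the cell where $\nabla u=-G/\theta$, which we call *branches*. Their interference makes the lines and rings. The largest kinetic phase, of size $\theta\eta$, is proportional to $|\nabla u|^2$. It is the same on all branches and drops out. The next phase, of size $\theta\eta^2=\theta^5/v^2$, depends on the curvature of $u$ and shifts the fringes. The main work is to show that no lattice geometry can hide this shift.

We next compare the two detunings. The in-plane and out-plane lattices of Ref. [3] are

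$$u_1=\cos^2x+\cos^2y,\qquad u_2=(\cos x+\cos y)^2 .$$

Let $D_{\rm rb}$ be the distance (2) between the final states for $\epsilon$ and $-\epsilon$. It is zero for a pure phase grating, so any difference is a kinetic effect. For $u_1$ it is exactly zero, since a translation turns $u_1$ into $2-u_1$.

Call a lattice *unbalanced* if its global extrema are nondegenerate and $H_+^2\ne H_-^2$ whenever $H_+$ is the Hessian at a global maximum and $H_-$ the Hessian at a global minimum. The honeycomb and hexagonal lattices of Ref. [7] are unbalanced. Indeed, for $u=\sum_{j=1}^3\cos(k_j\cdot x)$ with equal wave numbers at $120^\circ$, we have $H_+=-\frac32|k_1|^2I$ and $H_-=\frac34|k_1|^2I$.

**Theorem 2.** *For every lattice and envelope, $D_{\rm rb}$ vanishes up to area $\Theta$ if $\Theta=o(v^{3/7})$. For $u_2$ and for every unbalanced lattice, this condition is also necessary.*

Between the scales $v^{2/5}$ and $v^{3/7}$, the phase grating has already broken down while the two detunings still agree with each other.

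For $u_2$ and a rectangular pulse we can describe the rings explicitly. Label the orders by $n\in\mathbb Z^2$, conjugate to $(x+y,x-y)$, and put $p=n/\theta=|p|(\cos\varphi,\sin\varphi)$. Inside the pattern, each $p\ne0$ has exactly two branches. They correspond to the roots $r_1<r_2$ of

$$h(r):=\frac1r+r+br^3=\frac4{|p|},\qquad b=\cos^2\varphi\sin^2\varphi. \tag{5}$$

For small $\eta$ and large $\theta$, away from the center and the edge,

$$P_n\simeq\theta^{-2}\left[\rho_1+\rho_2+2\sqrt{\rho_1\rho_2}\,\sin\theta W\right]. \tag{6}$$

At $\eta=0$, $\rho_j=1/(\pi^2|p|^2|h'(r_j)|)$, and $W$ decreases from $4$ to $0$ along every ray. The fringe phase therefore runs through exactly $N$ cycles, one ring per wrap. If $\theta\to\infty$ with $\theta^5/v^2\to\kappa$, then for **both** detunings

$$D\to\frac4\pi\int\sqrt{\rho_1\rho_2}\,\left|\sin\left[\frac{2\kappa}{45}|p|^3(r_2-r_1)\left(1+2b+\frac1{r_1r_2}\right)\right]\right|d^2p . \tag{7}$$

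The red-detuned lattice has isolated wells and the blue-detuned one has flat connected valleys, yet their limiting errors are identical. Localization of the low-energy states is thus not what decides the validity of the formula.

The detuning does change the ring contrast $\mathcal C=2\sqrt{\rho_1\rho_2}/(\rho_1+\rho_2)$. At every interior $p\neq0$,

$$\frac{\partial\ln\mathcal C}{\partial\eta}\bigg|_{\eta=0}=-\frac{|p|}{6}\,\frac{\rho_2-\rho_1}{\rho_2+\rho_1}\,(r_2-r_1)\left(1+\frac2{r_1r_2}\right)<0. \tag{8}$$

The branch nearer the antinode is the weaker one. Red detuning strengthens it relative to the other and sharpens every ring, while blue detuning does the opposite. This is the sign of the effect seen in Ref. [3]. The deepest pulses there have $\theta\approx11$ and $|\eta|\approx1$, so the comparison is only qualitative.

Finally we consider shaped pulses. By Theorem 1, modulating the intensity with a fixed envelope cannot improve the exponent. Reversing the sign of the potential can. Let $\xi>1$ solve $10\xi^3(\xi-1)^2(2\xi+1)=1$, so that $\xi\approx8/7$, and take

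$$f(s)=\begin{cases}2\xi-1,& s<\xi/(2\xi-1),\\ -(2\xi-1),& s>\xi/(2\xi-1).\end{cases} \tag{9}$$

The potential is reversed for about the last ninth of the pulse.

**Theorem 3.** *With the envelope (9), $D$ vanishes up to any area $\Theta=o(v^{3/7})$, for every lattice. For $u_2$ and for every unbalanced lattice, the condition $\Theta=o(v^{3/7})$ is necessary for every envelope, however many times it changes sign.*

The obstruction is a sum-of-squares identity, Eq. (S4). It resembles the order barriers for splitting methods with forward time steps [9]. Those concern the propagator, whereas here only the populations from one initial state have to be correct.

In conclusion, a pulse of one sign acts as a phase grating, as judged by its diffraction pattern, up to a number of wraps of order $v^{2/5}$. One sign reversal extends this to $v^{3/7}$, which is optimal for the out-plane, honeycomb and hexagonal lattices. The exponents describe the deep-lattice limit. At moderate depth the numerical prefactors matter, and Eq. (4) supplies them as an upper bound. Interactions, finite cloud size and envelopes that vary with the depth are not treated.

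---

## Supplementary Material

Let $\Gamma^*$ be the group generated by the wave vectors of $u$. Its dual $\Gamma$ is the full group of periods, and we work on $\mathbb T=\mathbb R^d/\Gamma$. Write

$$K=|\nabla u|^2,\qquad L=\nabla u\cdot\nabla,\qquad B=\nabla u\cdot u''\nabla u=\tfrac12LK .$$

Constants may depend on $u$ and $f$.

### I. The explicit bound

Let $f=1$, $T=-\Delta$, $\chi=e^{-i\theta su}$ and $\sigma=\epsilon s/3$. The state $e^{-i\sigma T}\chi$ has the same populations as $\chi$. Its residual in Eq. (1) has the norm of

$$\left[\tfrac23\epsilon T+\theta\left(e^{i\sigma T}ue^{-i\sigma T}-u\right)\right]\chi .$$

We have

$$T\chi=(i\theta s\Delta u+\theta^2s^2K)\chi,\qquad i[T,u]\chi=(-i\Delta u-2\theta sK)\chi .$$

Expand the conjugated potential to first order in $\sigma$. The terms in $K$ cancel, leaving $\frac i3\epsilon\theta s(\Delta u)\chi$, of norm at most $|\epsilon|\theta sM_2/3$.

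For the remainder, use $e^{i\sigma T}e^{ik\cdot x}e^{-i\sigma T}=e^{ik\cdot x}e^{i\sigma Z_k}$ with $Z_k=|k|^2-2ik\cdot\nabla$. We have $|e^{iz}-1-iz|\le z^2/2$ for real $z$, and

$$Z_k^2\chi=\left[(|k|^2-2\theta s\,k\cdot\nabla u)^2+4i\theta s\,k\cdot u''k\right]\chi .$$

The remainder therefore has norm at most

$$\frac{\theta\epsilon^2s^2}{18}\left[M_4+4\theta s(M_1M_3+M_2^2)+4\theta^2s^2M_1^2M_2\right].$$

Duhamel's formula on $0\le s\le1$ and Eq. (2) give Eq. (4).

### II. Kinetic phases for a general envelope

Let $F(s)=\int_0^sf$ and $c=\int_0^1F^2$. We append a backward free flight of length $c$, which changes no population. That is, we set $f=0$ on $(1,1+c]$ and multiply the kinetic term by $w(s)$, where $w=1$ on $[0,1]$ and $w=-1$ afterwards. Call the final state $\tilde\psi$.

Let $S$ and $a$ solve

$$\partial_sS=fu+w\eta|\nabla S|^2,\qquad \partial_sa=w\eta(2\nabla S\cdot\nabla a+a\Delta S),$$

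with $S(0)=0$ and $a(0)=1$. The position map along characteristics is the identity plus $O(\eta)$ in $C^1$. Hence, for small $|\eta|$, the solution exists on $[0,1+c]$ and is smooth in $(x,\eta)$. The residual of $ae^{-i\theta S}$ in the Schrödinger equation has norm $|\epsilon|\|\Delta a\|$, so

$$\|\tilde\psi-ae^{-i\theta S}\|=O(|\epsilon\eta|). \tag{S1}$$

Taylor expansion in $\eta$ gives

$$S=Fu+\eta gK+2\eta^2g_2LK+\eta^3\left(g_3|\nabla K|^2+4g_4L^2K\right)+O(\eta^4),$$

where the coefficients start at zero and obey

$$g'=wF^2,\qquad g_2'=wFg,\qquad g_3'=wg^2,\qquad g_4'=wFg_2 .$$

By the choice of $c$, $g(1+c)=0$. Put $A=g_2-g^2/2$. Then $A'=wF(1-F)g$, which vanishes for $s>1$. The final values of $g_2,g_3,g_4$ are, respectively,

$$\alpha=\int_0^1F(1-F)g,\qquad \beta=\int_0^1(1-F^2)g^2,\qquad \gamma=\int_0^1F(1-F)\left(A-\tfrac12g^2\right).$$

To obtain $\beta$, subtract $(g^3/3)'$ from $g_3'$. To obtain $\gamma$, write $wF=wF(1-F)+g'$ and integrate by parts.

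Now $|\nabla K|^2=4|u''\nabla u|^2$ and $L^2K=4|u''\nabla u|^2+2u'''(\nabla u,\nabla u,\nabla u)$. At the final time, therefore,

$$S=u+4\alpha\eta^2B+\eta^3S_3+O(\eta^4),\qquad a=1+\eta\,\Delta u\int_0^1F(1-F)+O(\eta^2), \tag{S2}$$

$$S_3=4(\beta+4\gamma)|u''\nabla u|^2+8\gamma\,u'''(\nabla u,\nabla u,\nabla u). \tag{S3}$$

If $f\ge0$, then $0\le F\le1$ and $\alpha>0$. The rectangular pulse has $\alpha=1/90$ and $\int_0^1 F(1-F)=1/6$.

For every envelope,

$$\beta+4\gamma=\int_0^1g^2(1-F)^2+\frac{2\alpha^2}{c}+2\int_{\{s\le1:\,g>0\}}\frac{A^2F^2}{g^2}>0. \tag{S4}$$

Indeed, the definitions give $\beta+4\gamma=\int g^2(1-F)^2+4\int F(1-F)A$. On any initial interval where $g=0$ we have $F=0$. Elsewhere the last integrand is $AA'/g$, which we integrate by parts. The lower boundary term vanishes because $g$ is nondecreasing on $[0,1]$, so that $|A|\le Cg$. The first term of (S4) is strictly positive because $F$ is continuous and takes the value $1/2$, where $g>0$.

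### III. The kinetic phases differ between branches

A value $q$ of $\nabla u$ is *regular* if $\det u''\ne0$ at all its preimages. Over a ball of regular values, the preimages form finitely many analytic branches $x_j(q)$. A smooth real function $Q$ on $\mathbb T$ *splits* $u$ if it takes different values at two preimages of some regular value.

First note that $\det u''\not\equiv0$. The Cauchy-Binet formula writes it as a sum over bases of $\mathbb R^d$ chosen among the wave vectors. Each basis contributes a nonzero multiple of $e^{i(k_1+\dots+k_d)\cdot x}$. Weight the wave vectors by a linear functional that takes distinct values on them. The basis of greatest total weight is unique, by the greedy algorithm, so its term cannot cancel.

**Lemma 1.** *For the lattices of Theorem 1, $B$ splits $u$.*

*Proof.* We double the variables, as in comparison proofs for viscosity solutions [10]. Let

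$$m(z)=\max_x\,[u(x+z)-u(x)].$$

This function is periodic and Lipschitz, and $m+C|z|^2/2$ is convex for some $C>0$. Also $m(0)=0$ and $m_*:=\max m=\max u-\min u>0$. By Alexandrov's theorem [10], $m$ has a second-order Taylor expansion almost everywhere. At such points, convexity gives $|\nabla m|^2\le2C(m_*-m)$.

Fix a small $\delta>0$. Let $\mathcal Z$ be the set of these points with $m>m_*-\delta$ and $\nabla m\ne0$. It has positive measure, since otherwise the Lipschitz function $\max(m,m_*-\delta)$ would be constant.

For $z\in\mathcal Z$, choose a maximizer $x$ and put $y=x+z$. The nonnegative function $m(y'-x')-u(y')+u(x')$ vanishes at $(x,y)$. Hence

$$\nabla u(x)=\nabla u(y)=\nabla m(z)=:q,\qquad 0<|q|^2\le2C\delta,$$

and the quadratic form

$$(e'-e)\cdot m''(z)(e'-e)-e'\cdot u''(y)e'+e\cdot u''(x)e$$

is nonnegative. Its value at $e=e'=q$ is $B(x)-B(y)$.

If this value were zero, the gradient of the form would vanish there, giving $u''(x)q=0$. Then $|q|^2$ would be a positive critical value of $K$. A trigonometric polynomial has finitely many critical values, so this is impossible for small $\delta$. Thus $B(x)>B(y)$.

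It remains to show that $q$ is regular for some $z\in\mathcal Z$. Let $\Sigma$ be the set of nonregular values, which is null by Sard's theorem.

Suppose $d\le2$. In sine and cosine coordinates the following sets are semialgebraic [11]. The zero set of $\det u''$ is a finite union of points and analytic arcs. An infinite fiber of $\nabla u$ contains a piece of one of these arcs, and hence the whole arc. So only finitely many fibers are infinite, and for small $\delta$ none of them has $0<|q|^2\le2C\delta$. The pairs $(x,y)$ with common gradient $q\in\Sigma$ in this range then form a set of dimension at most $\dim\Sigma\le d-1$. Their differences $y-x$ form a null set, which cannot contain $\mathcal Z$.

Suppose instead that the global maxima are nondegenerate. Since $u(y)>\max u-\delta$, we have $y=Y(\nabla u(x))$ for one of finitely many local inverses $Y$ of $\nabla u$. The set $(\nabla u)^{-1}(\Sigma)$ is null because $\det u''\neq0$ almost everywhere. Its image under $x\mapsto Y(\nabla u(x))-x$ is null too, and we conclude as before. For minima, exchange the roles of $x$ and $y$. ∎

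Call a branch *highest* or *lowest* if $u(x_j)$ is largest or smallest among the branches over $q$.

**Lemma 2.** *Let $u$ be $u_2$ or an unbalanced lattice, and let $f$ be any envelope. Over some ball of regular values, $S_3$ differs between each highest and each lowest branch.*

*Proof.* By (S3),

$$S_3(x_j)=4(\beta+4\gamma)|u''(x_j)q|^2+O(|q|^3),$$

and the coefficient is nonzero by (S4).

For an unbalanced lattice and small $q$, there is a branch near each global extremum. The highest and lowest branches therefore approach global maxima and minima as $q\to0$. Take $q$ small and regular, with direction close to a unit vector $e$ such that $|H_+e|\ne|H_-e|$ for all pairs of Hessians.

For $u_2$, let $q\to0$ along a direction with $b\ne0$. By the parametrization in Sec. VI, one branch tends to the maximum, where $u''=-4I$. The other tends to the crossing of the nodal lines, where $u''=0$. ∎

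### IV. From branch phases to populations

Different pairs of branches can produce the same fringes, so their shifts might cancel. The next lemma rules this out. Its use of Laurent polynomials is borrowed from the theory of homometric sets [12].

**Lemma 3.** *(a) Suppose $Q$ splits $u$. For each sufficiently small $\kappa\ne0$ there are constants $\delta,t_0>0$ such that every large $\theta$ lies within $t_0$ of some $\theta'$ with*

$$\mathrm{dist}\left(e^{-i\theta'u-i\kappa Q},\,e^{-i\theta'u}\right)\ge\delta .$$

*(b) Suppose $Q$ has the property stated for $S_3$ in Lemma 2. Then the same conclusion holds for the two states $e^{-i\theta'(u+\nu B)\pm i\kappa Q}$, uniformly for small $|\nu|$.*

*Proof.* Take a ball of regular values on which the hypothesis holds, with branches $x_1,\dots,x_J$.

*Choice of a base point.* There are countably many possible relations $\sum n_ju(x_j)=0$ or $\sum n_jx_j\in\Gamma$ with integer $n_j$. By analyticity, each holds either throughout the ball or on a null set. Choose $q_0$ outside these null sets.

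No difference $x_i-x_j$ with $i\neq j$ has finite order in $\mathbb T$ at $q_0$. Otherwise it would be a constant $z$ throughout the ball. Then $\nabla u(x+z)=\nabla u(x)$ on an open set, and hence everywhere. The constant $u(x+z)-u(x)$ has zero mean, so $z\in\Gamma$, a contradiction.

Consequently, for a suitable integer $n_0\ge1$, the elements $(u(x_j),n_0x_j)$ at $q_0$ are distinct and generate a free abelian subgroup $\Lambda$ of $\mathbb R\times\mathbb T$.

*Stationary phase.* For $q=-G/\theta$ near $q_0$, the stationary phase formula [13] gives the Fourier coefficient of $e^{-i\theta u-i\kappa Q}$ as

$$\theta^{-d/2}\Big[\sum_ja_j\zeta_je^{-i\kappa Q(x_j)}+O(\theta^{-1})\Big],\qquad \zeta_j=e^{-i[\theta u(x_j)+G\cdot x_j]}, \tag{S5}$$

uniformly in $q$. Here

$$a_j=(2\pi)^{d/2}\,|\mathbb T|^{-1}\,|\det u''(x_j)|^{-1/2}\,e^{-i\pi\,\mathrm{sgn}\,u''(x_j)/4}\ne0 .$$

The phase $\theta u(x_j)+G\cdot x_j$ has gradient $(u(x_j),x_j)$ in $(\theta,G)$ and Hessian $O(1/\theta)$. A fixed shift $(\theta,G)\to(\theta+t,G+\ell)$ therefore multiplies $\zeta_j$ by

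$$\omega_j(t,\ell)=e^{-i[t\,u(x_j(q_0))+\ell\cdot x_j(q_0)]},$$

up to an error $O(|q-q_0|+1/\theta)$.

Let $\mathcal G\subset U(1)^J$ be the closure of $\omega(\mathbb R\times\Gamma^*)$. By Kronecker's theorem it is defined by the integer relations among the $(u(x_j),x_j)$ at $q_0$. These relations hold throughout the ball, so $\zeta\in\mathcal G$.

*Part (a).* With $a_j$ and $Q_j=Q(x_j)$ evaluated at $q_0$, set

$$E_\kappa(\zeta)=\Big|\sum a_j\zeta_je^{-i\kappa Q_j}\Big|^2-\Big|\sum a_j\zeta_j\Big|^2 .$$

Suppose $E_\kappa$ vanished on $\mathcal G$ for all $\kappa$. Its component at the extreme frequency $\max Q_j-\min Q_j$ in $\kappa$ would then give

$$\Big(\sum_{Q_j\ \rm maximal}a_j\omega_j\Big)\overline{\Big(\sum_{Q_j\ \rm minimal}a_j\omega_j\Big)}\equiv0 .$$

Restrict to $\ell\in n_0\Gamma^*$. Since distinct characters are linearly independent, two nonzero elements of the group algebra $\mathbb C[\Lambda]$ would have product zero. This is impossible, because $\mathbb C[\Lambda]$ is a ring of Laurent polynomials. By analyticity in $\kappa$, it follows that $E_\kappa\not\equiv0$ on $\mathcal G$ for all small $\kappa\ne0$.

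Every orbit of the shifts is dense in $\mathcal G$. By compactness there are finitely many shifts $(t_m,\ell_m)$ and a constant $e_0>0$ such that

$$\sum_m|E_\kappa(\zeta\,\omega(t_m,\ell_m))|\ge e_0\qquad\text{for all }\zeta\in\mathcal G .$$

Let $\theta$ be large and let $-G/\theta$ lie in a small fixed ball about $q_0$. By (S5), the absolute population differences at $(\theta+t_m,G+\ell_m)$ add up to at least $e_0\theta^{-d}/2$. The number of such $G$ is at least a constant times $\theta^d$. Summing over them proves (a), with $\theta'=\theta+t_m$ for some $m$.

*Part (b).* Replacing $u$ by $u+\nu B$ changes the branches, amplitudes and shift factors by $O(\nu)$, but $\zeta$ may now lie anywhere in $U(1)^J$. Consider

$$\Big|\sum a_j\zeta_j\omega_je^{-i\kappa Q_j}\Big|^2-\Big|\sum a_j\zeta_j\omega_je^{i\kappa Q_j}\Big|^2$$

as a function on $\mathbb R\times n_0\Gamma^*$. Order $\Lambda$ lexicographically, with the value of $u$ first. The largest generator $j$ belongs to a highest branch and the smallest generator $k$ to a lowest branch. Their difference arises from no other pair. Its coefficient therefore has modulus

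$$2\,|a_ja_k\sin\kappa(Q_j-Q_k)|,$$

which is positive for small $\kappa\ne0$, whatever $\zeta$ is. The compactness and counting argument of part (a) now applies on $U(1)^J$. ∎

### V. Proofs of the theorems

For $\theta=O(v^{3/7})$, the quantities $\epsilon$, $\eta$ and $\theta\eta^4$ tend to zero. Equations (S1) and (S2) give, uniformly in norm,

$$\tilde\psi=\exp\left[-i\theta u-4i\alpha\frac{\theta^5}{v^2}B\mp i\frac{\theta^7}{v^3}S_3\right]+o(1), \tag{S6}$$

with the upper sign for $V>0$. In this range a bounded change of $\theta$ changes $\theta^5/v^2$ and $\theta^7/v^3$ by $o(1)$.

*Theorem 1.* Sufficiency follows from (S6) and (2). For necessity, suppose $\Theta\ge c_0v^{2/5}$ along a sequence of depths. Choose a small $\kappa\in(0,c_0^5)$ and put $\theta=(\kappa v^2)^{1/5}$. The last phase in (S6) tends to zero. Since $\alpha\neq0$, Lemma 1 and Lemma 3(a) with $Q=4\alpha B$ give an area $\theta'\le\Theta$ at which $D\ge\delta-o(1)$.

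*Theorem 2.* In (S6) the two detunings differ only in the last phase, which proves sufficiency. For necessity, put $\theta=(\kappa v^3)^{1/7}$ with $\kappa$ small. Apply Lemma 2 and Lemma 3(b) with $Q=S_3$ and $\nu=4\alpha\eta^2\to0$.

*Theorem 3.* For the envelope (9), $F$ rises from $0$ to $\xi$ and falls back to $1$, at the rate $f_0=2\xi-1$. During the rise $g=F^3/(3f_0)$, and during the fall $g=(2\xi^3-F^3)/(3f_0)$. Hence

$$3f_0^2\alpha=\int_0^1F^4(1-F)\,dF+2\xi^3\int_1^\xi F(1-F)\,dF=\frac1{30}-\frac{\xi^3(\xi-1)^2(2\xi+1)}{3}=0 .$$

The first claim follows from (S6).

Now take any envelope. If $\alpha\ne0$, the proof of Theorem 1 gives failure already at the scale $v^{2/5}$. If $\alpha=0$, Lemma 2 and Lemma 3(a) with $Q=\pm S_3$ give failure near $\theta=(\kappa v^3)^{1/7}$ for every small $\kappa>0$. ∎

### VI. The out-plane lattice

With $X=x+y$ and $Y=x-y$, both modulo $2\pi$, we have $u_2=(1+\cos X)(1+\cos Y)$ and $\Delta=2(\partial_X^2+\partial_Y^2)$. Set $(\tan\frac X2,\tan\frac Y2)=r(\cos\varphi,\sin\varphi)$. Then

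$$u_2=\frac4{1+r^2+br^4},\qquad p=-\nabla_{X,Y}\,u_2=u_2\,r(\cos\varphi,\sin\varphi).$$

This gives Eq. (5). The function $h$ is strictly convex and diverges at both ends, so there are exactly two roots when $4/|p|>\min h$.

The Hessian in $(X,Y)$ is

$$\frac{u_2}{2}\begin{pmatrix}r^2\cos^2\varphi-1&2r^2\cos\varphi\sin\varphi\\2r^2\cos\varphi\sin\varphi&r^2\sin^2\varphi-1\end{pmatrix},$$

with determinant $-|p|^2h'(r)/4$. It is negative definite at $r_1$ and indefinite at $r_2$. It also gives

$$\Delta u_2=|p|\left(r-\frac2r\right),\qquad B=2|p|^3\left[(1+2b)r-\frac1r\right]. \tag{S7}$$

*The rings.* Apply stationary phase to $ae^{-i\theta S}$ and use (S1). This gives Eq. (6), with $\rho_j$ and $W$ smooth in $(p,\eta)$. The error, summed over the orders with $p$ in a compact subset of the two-branch region, is $O(1/\theta)$.

Here $W$ is the value of $S+p\cdot(X,Y)$ on branch 1 minus its value on branch 2. At $\eta=0$, with $|X|,|Y|<\pi$,

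$$\nabla_pW=(X_1-X_2,\;Y_1-Y_2).$$

Its radial component is negative because $r_1<r_2$. Moreover $W\to4$ as $p\to0$, and $W\to0$ where the roots merge.

*The contrast.* By (S2), $S$ has no term linear in $\eta$, and

$$\rho_j(\eta)=\rho_j(0)\left[1+\tfrac13\eta\,\Delta u_2(x_j)+O(\eta^2)\right].$$

Differentiating $\mathcal C$ and using (S7) gives the equality in (8).

For its sign, note that $h(r_1)=h(r_2)$ implies $1/(r_1r_2)=1+b(r_1^2+r_1r_2+r_2^2)\ge1$. Since $b\le1/4$,

$$h'(r_1)+h'(r_2)=(r_2-r_1)^2\left[b-(r_1r_2)^{-2}\right]<0 .$$

Thus $|h'(r_1)|>h'(r_2)$, and so $\rho_1<\rho_2$.

*The limiting error.* Let $\theta\eta^2\to\kappa$. By (S2) with $4\alpha=2/45$, the fringe phase shifts in the limit by

$$\Phi=\tfrac{2\kappa}{45}\,[B(x_1)-B(x_2)].$$

To leading order, with $W$ and $\rho_j$ taken at $\eta=0$, each population changes by

$$4\theta^{-2}\sqrt{\rho_1\rho_2}\,\cos(\theta W+\Phi/2)\,\sin(\Phi/2).$$

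Along a run of consecutive orders of fixed length in the first index, $\theta W$ advances by $X_1-X_2+o(1)$ per step. This step is a nonconstant analytic function of $p$, so it is an irrational multiple of $2\pi$ for almost every $p$. Irrational rotations equidistribute uniformly in the starting point. Let $\theta\to\infty$ and then let the run length grow. By dominated convergence, $|\cos|$ may be replaced by its mean $2/\pi$ on any compact union of rectangles in the two-branch region.

The same averaging shows that the population of such a set tends to $\int(\rho_1+\rho_2)\,d^2p$ for both states. Over the whole region this integral equals $1$, by the change of variables $(X,Y)\mapsto p$. The omitted orders thus carry arbitrarily little weight, and

$$D\to\frac4\pi\int\sqrt{\rho_1\rho_2}\,|\sin(\Phi/2)|\,d^2p .$$

With (S7), this is Eq. (7).
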